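\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\card}{{\rm card}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\points}{{\cal M}_{\sigma}}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1 : }}{\hfill$\square$\par\medskip}
\newenvironment{aside}[1]{\par\medskip\noindent{\bf #1 : }}{\par\medskip}

\begin{document}

\title{Autocorrelation of point processes\\ without the ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Gou\'er\'e's theorem: the autocorrelation of a stationary,
ergodic and square integrable point process exists almost surely and is the intensity of its Palm measure.
The pointwise ergodic theorem, on which the earlier proofs rest, is replaced by one explicit rule for
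selecting balls.
\end{abstract}

\noindent
A diffraction experiment is sensitive to the differences between the positions of atoms.
In Hof's model \cite{Hof}, the positions form a locally finite set $\chi\subset\R^d$, and the differences
seen in a finite sample are recorded by the measure
\begin{equation}\label{def-gamma}
\gamma_R:=\frac{1}{|B_R|}\sum_{x,y\in\chi\cap B_R}\delta_{y-x}.
\end{equation}
Here $|\cdot|$ is Lebesgue measure, $B(x,r)$ is the closed ball with center $x$ and radius $r$, and
$B_R=B(0,R)$. When $\gamma_R$ has a vague limit as $R\to\infty$, this limit is the autocorrelation
of $\chi$, and its Fourier transform describes the diffraction pattern.
Gou\'er\'e \cite{Gouere} identified the limit for ergodic random sets.
We prove his theorem using only basic integration theory.

\section{Point processes and their autocorrelation}

We write $\points$ for the space of locally finite sets $\phi\subset\R^d$, with the $\sigma$-algebra
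generated by the counts $N_A(\phi)=\card(\phi\cap A)$, where $A$ is bounded and Borel.
A point process $\chi$ is a random element of $\points$; we realize it as the identity map of
$(\points,P)$, where $P$ is its law.
It is stationary if the translations $T_t\phi=\phi-t$ preserve $P$, ergodic if every translation invariant
event has probability $0$ or $1$, and square integrable if $EN_A^2<\infty$ for all compact $A$.

In the stationary case, the Palm measure $\widetilde P$ and its intensity $I(\widetilde P)$ are given by
\begin{equation}\label{def-palm}
\int g\dd\widetilde P=\frac{1}{|B_1|}\,E\sum_{x\in\chi\cap B_1}g(\chi-x),
\qquad
I(\widetilde P)(C)=\int\card(\phi\cap C)\dd\widetilde P(\phi),
\end{equation}
for measurable $g\geq0$ and Borel $C\subset\R^d$.

\begin{theorem}[Gou\'er\'e \cite{Gouere}]\label{main}
If the point process $\chi$ is stationary, ergodic and square integrable, then the measure
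$I(\widetilde P)$ is locally finite, and every bounded Borel set $C\subset\R^d$ satisfies
$$\gamma_R(C)\longrightarrow I(\widetilde P)(C)\quad\hbox{a.s.}\qquad(R\to\infty).$$
Moreover, almost surely, $\gamma_R\to I(\widetilde P)$ vaguely.
\end{theorem}

\begin{aside}{Example}
Take a stationary ergodic $\{0,1\}$-valued field $(X_k)_{k\in\Z^d}$ and an independent variable $U$, uniform
in the unit cube. For $\chi=U+\{k:X_k=1\}$ and $C=\{0\}$, the theorem says that
$|B_R|^{-1}\sum_{k\in B_R}X_k\to EX_0$ a.s. It therefore contains the pointwise ergodic theorem
for indicator functions under ergodic actions of $\Z^d$.
\end{aside}

\begin{aside}{Remark (earlier proofs)}
The proofs in \cite[Theorem 3]{BBM} and \cite[Theorem 1]{DM} (the latter for uniformly discrete sets)
quote Wiener's ergodic theorem \cite{Wiener} or its form for random measures
\cite[Theorem 12.2.IV]{DVJ}; see also \cite[Theorem 3.14]{LM}.
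Once that result is granted, only a few lines remain. We keep those lines, in Section \ref{s-application}.
As the example shows, the difficulty lies in the quoted result, and this is the part that we simplify.

Its usual proof goes through Vitali's covering lemma, a maximal inequality, and approximation by functions
for which the convergence is clear. The shortest proof known to the authors of \cite{BZ} is of this kind.
There are also direct proofs for discrete groups. Boretsky and Zomback \cite{BZ} iterate Vitali's lemma over
many scales and truncate the function. Ryzhikov \cite{Ryzhikov} combines a Vitali selection with Rokhlin's
lemma and the mean ergodic theorem. In each case one must still pass from functions to measures.

We need none of these steps. Vitali's lemma loses a constant \emph{factor}, which the density argument or
the iteration must then remove. Proposition \ref{selection} below loses only an \emph{additive} constant,
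$2d$, against a parameter $K$ that can be taken as large as we like.
\end{aside}

\section{Families of balls}

\subsection{Multiplicity}

We identify the ball $B(x,r)$ with the point $(x,r)$ of $\R^d\times(0,\infty)$. A family of balls means a
Borel subset of this half-space. We measure families with
$$\dd m(x,r)=\frac{\dd x}{|B_r|}\,\frac{\dd r}{r},$$
which is invariant under the translations and the dilations of $\R^d$.
The \emph{multiplicity} of a family $H$ at a point $y$ is
$$n_H(y)=m\{B\in H: y\in B\}.$$
By Tonelli's theorem, every locally finite measure $\nu$ on $\R^d$ satisfies
\begin{equation}\label{tonelli}
\int n_H\dd\nu=\int_H\nu(B)\dd m(B).
\end{equation}

\subsection{A selection rule}

\begin{prop}\label{selection}
Let $H$ be a family of balls with bounded radii, and let $K>0$. There is a subfamily $G\subset H$ such that
$$\min(n_H,K)\leq n_G\leq K+2d\qquad\hbox{everywhere on }\R^d.$$
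\end{prop}

The rule is to pile up the balls of $H$, largest first, and to keep a ball if the pile over its center
has height at most $K+d$ when it arrives.

\begin{proof}
Let $S(y,r)$ be the multiplicity at $y$ of the balls of $H$ with radius at least $r$. Thus
$$S(y,r)=\int_r^\infty p_s(y)\,\frac{\dd s}{s},
\qquad
p_s(y)=\frac{|\{z\in B(y,s):(z,s)\in H\}|}{|B_s|}\in[0,1].$$
The function $S$ is Borel. As $r$ runs through $(0,\infty)$, $S(y,r)$ decreases continuously from $n_H(y)$
to $0$. So for $k>0$, the set $\{r:S(y,r)\leq k\}$ is $(0,\infty)$ if $n_H(y)\leq k$, and is otherwise a half-line
$[r_0,\infty)$ with $S(y,r_0)=k$. In both cases
\begin{equation}\label{layers}
m\{(x,r)\in H: y\in B(x,r),\ S(y,r)\leq k\}=\min(n_H(y),k).
\end{equation}

If $y\in B(x,r)$ and $s\geq r$, then $B(x,s)$ and $B(y,s)$ both contain $B(x,s-r)$. Hence
$|p_s(x)-p_s(y)|\leq1-(1-r/s)^d\leq rd/s$, and
\begin{equation}\label{flat}
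|S(x,r)-S(y,r)|\leq\int_r^\infty\frac{rd}{s^2}\dd s=d .
\end{equation}

Put $G=\{(x,r)\in H:S(x,r)\leq K+d\}$, and consider the balls $(x,r)\in H$ which contain a given point $y$.
By (\ref{flat}), those with $S(y,r)\leq K$ belong to $G$, and those which belong to $G$ have
$S(y,r)\leq K+2d$. The two bounds follow from (\ref{layers}).
\end{proof}

\begin{aside}{Remark}
Covering space by sets on which an average is too large is a classical way to prove ergodic theorems
\cite{KW,Tserunyan,BZ}. The idea of allowing overlaps and controlling their multiplicity, working from large
scales to small ones, comes from Lindenstrauss's random covering lemma \cite{Lindenstrauss} (see also
\cite[Section 4]{NT}). That lemma is the closest relative of Proposition \ref{selection} that we know.
We have not found the rule above, which involves neither randomness nor induction, in the literature.
\end{aside}

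\section{Stationary random measures}

\subsection{Comparison of intensities}

Let $(T_t)_{t\in\R^d}$ be a measure preserving action on a probability space $(\Omega,P)$.
By a \emph{stationary measure} we mean a family $\xi=(\xi_\omega)_{\omega\in\Omega}$ of locally finite measures on
$\R^d$ such that $E\xi(B_1)<\infty$ and, for all Borel $A$, the map $\omega\mapsto\xi_\omega(A)$ is measurable and
$\xi_{T_t\omega}(A)=\xi_\omega(A+t)$.
The measure $A\mapsto E\xi(A)$ is then locally finite and translation invariant. So
$E\xi(A)=i(\xi)|A|$ for a finite constant $i(\xi)$, the intensity of $\xi$.

\begin{prop}\label{comparison}
Let $\xi$ and $\eta$ be stationary measures and let $q>1$. Suppose that, almost surely,
\begin{equation}\label{hyp}
\eta(B_{qR})\leq\xi(B_R)\quad\hbox{for arbitrarily large }R.
\end{equation}
Then $i(\eta)\leq i(\xi)$.
\end{prop}

\begin{proof}
Call a ball $B$ \emph{heavy} if $\eta(B)\leq\xi(B)$. Let $n_M$ be the multiplicity of the family of heavy balls
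with radius at most $M$. By Tonelli's theorem for kernels, $\xi_\omega(B(x,r))$ and $\eta_\omega(B(x,r))$ are measurable
in $(\omega,x,r)$, so $n_M$ is measurable in $(\omega,y)$. Also $n_M(T_t\omega,y)=n_M(\omega,y+t)$.

We first check that, almost surely,
\begin{equation}\label{infinite}
n_M(y)\uparrow\infty\quad\hbox{as }M\to\infty,\hbox{ for every }y.
\end{equation}
Let $F_R$ be the family of all balls $B$ with $B_R\subset B\subset B_{qR}$.
If $\eta(B_{qR})\leq\xi(B_R)$ and $y\in B_R$, all these balls are heavy and contain $y$.
By dilation invariance $m(F_R)=m(F_1)$, which is positive because $F_1$ has nonempty interior.
As $F_R$ and $F_{R'}$ are disjoint for $R'>qR$, (\ref{hyp}) gives (\ref{infinite}).

Now fix $\omega$ and $K,L,M>0$. Apply Proposition \ref{selection} to the heavy balls with radius at most $M$,
and let $G$ consist of the selected balls which meet $B_L$. Then $n_G\geq\min(n_M,K)$ on $B_L$, while
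$n_G\leq K+2d$ everywhere and $n_G=0$ outside $B_{L+2M}$. The balls of $G$ are heavy, so (\ref{tonelli}) gives
$$\int_{B_L}\min(n_M,K)\dd\eta\;\leq\;\int n_G\dd\eta\;\leq\;\int n_G\dd\xi\;\leq\;(K+2d)\,\xi(B_{L+2M}).$$
The two outer terms do not involve $G$, and $\min(n_M,K)\,\eta$ is a stationary measure.
Taking their expectations, dividing by $|B_L|$ and letting $L\to\infty$, we obtain
$$i\big(\min(n_M,K)\,\eta\big)\leq(K+2d)\,i(\xi).$$
As $M\to\infty$, the left side tends to $K\,i(\eta)$, by (\ref{infinite}) and monotone convergence.
Divide by $K$ and let $K\to\infty$.
\end{proof}

\subsection{Application to point processes}\label{s-application}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c>0$ with $C\subset B_c$, and put
$$\xi(A)=\card\{(x,y)\in\chi\times\chi: x\in A,\ y-x\in C\}.$$
Since $\xi(B_1)\leq N_{B_{1+c}}^2$, this is a stationary measure on $(\points,P)$. By (\ref{def-palm}), its
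intensity is $I(\widetilde P)(C)$, which is therefore finite. By (\ref{def-gamma}),
$$\xi(B_{R-c})\leq|B_R|\,\gamma_R(C)\leq\xi(B_R)\qquad(R>c).$$
So it is enough to show that $\xi(B_R)/|B_R|\to i(\xi)$ a.s.

Let $D^+$ and $D^-$ be the upper and lower limits of this ratio. They are measurable, since by monotonicity they
can be computed along the integers. They are translation invariant, since
$B_{R-|t|}\subset B(t,R)\subset B_{R+|t|}$. By ergodicity, they are a.s.\ constants of $[0,\infty]$.
Write $\ell$ for Lebesgue measure.
\begin{itemize}
\item If $0<a<D^+$, choose $q>1$ with $aq^d<D^+$. Then a.s.\ $a\ell(B_{qR})\leq\xi(B_R)$ for arbitrarily large $R$.
Proposition \ref{comparison} gives $a\leq i(\xi)$.
\item If $b>D^-$, choose $q>1$ with $bq^{-d}>D^-$. Then a.s.\ $\xi(B_{qR})\leq b\ell(B_R)$ for arbitrarily large $R$.
Proposition \ref{comparison} gives $i(\xi)\leq b$.
\end{itemize}
Thus $D^+\leq i(\xi)\leq D^-$, as required.

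Finally, almost surely, $\gamma_R(C)\to I(\widetilde P)(C)$ holds at once for the countably many half-open boxes
$C$ with rational vertices. A continuous function with compact support is a uniform limit of linear combinations
of indicators of such boxes, all contained in one of them. Vague convergence follows.
\end{proof}

\begin{aside}{Remark}
The argument for $\xi(B_R)/|B_R|\to i(\xi)$ applies to any stationary measure over an ergodic action.
For a measurable action and $\xi_\omega(\mathrm{d}t)=f(T_t\omega)\dd t$, with $f\geq0$ integrable, it gives
the ergodic case of Wiener's theorem \cite{Wiener} as a by-product.
\end{aside}

\end{document}
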